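\documentclass{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\title{A convergent factor in the separatrix splitting\\ at a Hamiltonian $0^2i\omega$ bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analytic unfolding of a Hamiltonian $0^2i\omega$ equilibrium with two degrees of freedom has a saddle-centre with eigenvalues $\pm\lambda$, $\pm i\omega$. Gelfreich and Lerman found an asymptotic series for the exponentially small splitting of its separatrix loop. We prove that, with $\eps=\lambda/\omega$, the splitting equals $|\beta(\eps^2)|^2e^{-2\pi/\eps}(1+O(\eps))$, where $\beta$ is analytic at the bifurcation point. No condition on Stokes constants is needed, and the relative error is uniform in additional parameters. Hence the loop survives exactly on an analytic set of parameters, and in a one-parameter family it survives either for all small $\eps$ or for none. We also prove that the asymptotic series is Borel summable off the real axis, and that its sum gives the splitting with a relative error $e^{-2\pi/\eps}$, up to a power of $\eps$. Generically the series diverges and the constant $2\pi$ is optimal. Finally, every reversible unfolding has homoclinic orbits to the saddle-centre arbitrarily close to the bifurcation.
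\end{abstract}

\section{Formulation of the problem}

When two equilibria of a Hamiltonian system are born in the presence of a fast oscillation, every truncation of the normal form has a small homoclinic loop. Whether the system itself has such a loop depends on terms beyond all orders. An asymptotic formula with a non-zero coefficient shows that the loop is broken, but a vanishing asymptotic series does not by itself show that the loop exists. In this paper we obtain a formula which decides the question in all cases.

Let $H_\mu(\bm x)$ be real-analytic in $\bm x=(x_1,x_2,y_1,y_2)$ and $\mu$ near the origin. The symplectic form is $\Omega=dx_1\wedge dy_1+dx_2\wedge dy_2$, and $I=(x_2^2+y_2^2)/2$. We call the family \emph{admissible} if
\begin{equation}\label{adm}
H_0=\frac{y_1^2}2+\omega_0I+O(|\bm x|^3),\qquad
\partial_{x_1}^3H_0(0)=2b,\qquad
\partial_\mu\partial_{x_1}H_\mu(0)\big|_{\mu=0}=-a
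\end{equation}
with $\omega_0,a,b>0$. These are the families studied in \cite{GL}. We allow $H_\mu$ to depend analytically on an additional parameter $\nu\in\mathbb R^d$, with (\ref{adm}) valid for every $\nu$. The family is \emph{reversible} if it is invariant under $\mathcal R:(x_1,x_2,y_1,y_2)\mapsto(x_1,x_2,-y_1,-y_2)$.

For small $\mu>0$ there is a saddle-centre $\bm p_\mu$ with eigenvalues $\pm\lambda$, $\pm i\omega$, where $\lambda\sim(4ab\mu)^{1/4}$ and $\omega\to\omega_0$. One stable and one unstable separatrix of $\bm p_\mu$ follow the loop of the Hamiltonian $y_1^2/2-a\mu x_1+bx_1^3/3$. Gelfreich and Lerman \cite{GL} measured their splitting by an elliptic energy $E_e^1$, defined in the next section. Their main theorem, given with a sketch of the proof, is the asymptotic expansion
\begin{equation}\label{GL}
E_e^1\asymp e^{-2\pi\omega/\lambda}\sum_{k\ge0}a_k\lambda^{2k},
\end{equation}
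where $a_1=0$ and the $a_k$ are expressed through Stokes constants. If all $a_k$ vanish, (\ref{GL}) is only an upper bound. Because its error is additive, it does not determine the zeroes of $E_e^1$ near a parameter value where $a_0=0$. It also leaves open how fast the $a_k$ grow and how accurate the series is.

Homoclinic orbits to periodic orbits near this resonance are studied in \cite{Lombardi,JBL}. The leading term of the splitting of one-dimensional separatrices has been established for the Hopf-zero singularity \cite{BCS} and for the point $L_3$ of the restricted three-body problem \cite{BGG,BCGG}. These formulae imply splitting when a Stokes constant is non-zero. For area-preserving maps, factorial growth of the coefficients of splitting series was observed numerically in \cite{GS}.

Less is known when the Stokes constant vanishes. Champneys \cite{Champneys} found curves of homoclinic orbits issuing from $\lambda=0$ in a reversible model. For a fifth-order KdV model, Tovbis and Pelinovsky \cite{TP} proved that such a curve can start only at a zero of the Stokes constant, and that exactly one curve starts at each simple zero. This is the closest predecessor of Corollary~\ref{cor} known to us. If the limiting separatrix has a quadruplet of complex singularities, the loop can survive along an infinite sequence of parameter values \cite{BGP}. We shall see that an admissible family cannot have isolated values of this kind accumulating at $\mu=0$.

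\section{Elliptic energy and the splitting formulae}

By Moser's theorem \cite{Moser}, near $\bm p_\mu$ there are analytic canonical coordinates in which $H_\mu$ depends only on $E_h=x_1y_1$ and $E_e=(x_2^2+y_2^2)/2$. The local integral $E_e$ does not depend on the choice of these coordinates. We denote by $E_e^1$ its value on the unstable separatrix after one excursion along the loop. Section~\ref{Se:energy} shows that the separatrix does return to the domain of $E_e$. We say that \emph{the loop survives} if the separatrix is a single-round homoclinic orbit. This is equivalent to $E_e^1=0$.

We use the parameters
$$
\eps=\lambda/\omega,\qquad \rho=\eps^2,\qquad q=e^{-2\pi/\eps}.
$$

\begin{theorem}[Main theorem]\label{main}
For every admissible family and every $\nu_0$, the following statements hold uniformly for small $\eps>0$ and real $\nu$ near $\nu_0$, with $K=46$.
\begin{itemize}
\item[(i)] There is a function $\beta(\rho,\nu)$, holomorphic in a full complex neighbourhood of $(0,\nu_0)$, such that
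\begin{equation}\label{T1}
E_e^1=|\beta(\eps^2,\nu)|^2\,e^{-2\pi/\eps}\,\bigl(1+O(\eps)\bigr).
\end{equation}
For a reversible family, $\beta$ can be chosen real for real arguments.
\item[(ii)] There are real-analytic functions $\alpha_k(\nu)$ and a constant $C$ such that for all $N\ge1$
\begin{equation}\label{T2}
\Bigl|e^{2\pi/\eps}E_e^1-\sum_{k<N}\alpha_k\eps^{2k}\Bigr|\le C\,(2N+K)!\,\Bigl(\frac{\eps}{2\pi}\Bigr)^{2N}.
\end{equation}
\item[(iii)] The series $\sum\alpha_k\eps^{2k}$ is Borel summable in every direction $0<\arg\eps<\pi$. Its sum $F$ extends analytically to small $\eps>0$, and
\begin{equation}\label{T3}
E_e^1=F(\eps,\nu)\,e^{-2\pi/\eps}\,\bigl(1+O(\eps^{-K}e^{-2\pi/\eps})\bigr).
\end{equation}
\end{itemize}
\end{theorem}

Since $\eps^2$ is an analytic function of $\lambda^2$, re-expansion of (\ref{T2}) gives a series of the form (\ref{GL}), with $a_0=\alpha_0=|\beta(0,\nu)|^2$. For $N=\lfloor\pi/\eps\rfloor$ the right-hand side of (\ref{T2}) is $O(\eps^{-K-1}e^{-2\pi/\eps})$. The errors in (\ref{T1}) and (\ref{T3}) are relative, also at the zeroes of $\beta$. This has the following consequence.

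\begin{corollary}\label{cor}
Near $(0,\nu_0)$ the loop survives if and only if $\beta(\eps^2,\nu)=0$. For fixed $\nu$ exactly one of the following holds.
\begin{itemize}
\item[(a)] All $a_k$ vanish, and the loop survives for every small $\mu>0$.
\item[(b)] The first non-zero coefficient has an even index $2m$, we have $E_e^1\sim a_{2m}\lambda^{4m}e^{-2\pi\omega/\lambda}$, and the loop is broken for every small $\mu>0$.
\end{itemize}
\end{corollary}

For instance, in a reversible family with $d=1$, a simple zero of $\beta(0,\cdot)$ generates a curve of homoclinic orbits $\nu=\nu(\eps^2)$ given by a \emph{convergent} series. In contrast, the series (\ref{GL}) generically diverges.

\begin{theorem}\label{generic}
There is a polynomial reversible admissible family $H^*_\mu$ such that, for every admissible $H_\mu$, the family $(1-\nu)H_\mu+\nu H_\mu^*$ has the following properties. For all but finitely many $\nu\in[0,1]$ we have $a_0>0$ and the series (\ref{GL}) diverges. For all $\nu\in[0,1]$ outside a set of Hausdorff dimension zero,
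\begin{equation}\label{type}
\limsup_{k\to\infty}\Bigl(\frac{|\alpha_k|}{(2k)!}\Bigr)^{1/2k}=\frac1{2\pi},\qquad
\limsup_{k\to\infty}\Bigl(\frac{|a_k|}{(2k)!}\Bigr)^{1/2k}=\frac1{2\pi\omega_0}.
\end{equation}
When (\ref{type}) holds, $2\pi$ cannot be increased on the right-hand side of (\ref{T2}) or in the error term of (\ref{T3}).
\end{theorem}

Multi-round homoclinic orbits were predicted in \cite{GL} for generic reversible families. Corollary~\ref{cor} gives homoclinic orbits with no genericity assumption.

\begin{theorem}\label{two}
In a reversible admissible family, either the loop survives for all small $\mu>0$, or $\bm p_\mu$ has a symmetric two-round homoclinic orbit for a sequence $\mu=\mu_n\sim\omega_0^4/(4ab\,n^2)$.
\end{theorem}

The exponent $K$ is not optimised. We do not use the results of \cite{GL}, and we do not rederive the expressions for the $a_k$ given there.

The proof needs neither formal solutions nor complex matching. A blow-up turns the flow on the energy level of $\bm p_\mu$ into a system with two coalescing singular points. The link between splitting and such a confluence appears, for a particular equation, in \cite{Tovbis}. The bounded solutions of Section~\ref{Se:bounded} come from the theory of confluence \cite{Glutsyuk,RT,LR}, as does the comparison of Stokes data at $\eps$ and $-\eps$. For systems like ours these solutions were constructed by Klime\v s \cite{Klimes}. Our main point is that the splitting vector is an exact invertible linear image of the Stokes data at $\eps$, and also of the Stokes data at $-\eps$. The two sets of data can therefore be glued into one analytic function of $\eps^2$.

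Below, vectors carry the maximum norm. The parameter $\nu$ ranges over a small complex neighbourhood of $\nu_0$ and is usually omitted. Positive constants $c,C$ do not depend on $\eps$ or $\nu$.

\section{Blow-up of the energy level}

The equation $H_\mu'=0$ determines $\mu,x_2,y_1,y_2$ as analytic functions of $x_1$. All four are $O(x_1^2)$, and $\mu=(b/a)x_1^2+O(x_1^3)$. Along this curve of equilibria $\omega$ and $\lambda^2$ are analytic, and $-\lambda^2\omega^2=\det H''_\mu=2b\omega_0^2x_1+O(x_1^2)$. So $\rho$ is an analytic coordinate on the curve, and
\begin{equation}\label{mu}
\mu=\frac{\omega_0^4}{4ab}\rho^2+O(\rho^3).
\end{equation}

We move the equilibrium to the origin, subtract its energy, and divide the Hamiltonian by $\omega$. This does not change $E_e$. The spectral planes of $\{\pm\lambda\}$ and $\{\pm i\omega\}$ are symplectic and depend analytically on $\rho$. After a linear canonical change, analytic in $(\rho,\nu)$, we get
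\begin{equation}\label{H}
H=\tfrac12(y^2-\rho x^2)+w_1w_2+H_3(x,y,w),\qquad \Omega=dx\wedge dy+i\,dw_1\wedge dw_2 .
\end{equation}
Here $w_{1,2}=(x_2\pm iy_2)/\sqrt2$ in the new coordinates, $H_3$ starts with cubic terms, and the coefficient $\kappa$ of $x^3$ is positive. In the reversible case the quadratic part is a sum of a positive kinetic energy and a potential energy. We then diagonalise it by a point transformation, so that $\mathcal R(x,y,w_1,w_2)=(x,-y,w_2,w_1)$.

Put $A=\mathrm{diag}(-i,i)$ and $p=\rho/4-u^2$. In this section $O(p)$ means $p$ times a holomorphic function.

\begin{lemma}\label{blow}
There is a map $\Psi:(u,v)\mapsto(x,y,w)$, holomorphic for $v\in\mathbb C^2$, $|v|<3$, and small $u,\rho$, of the form
$$
x=\frac2\kappa\,ph,\quad y=-2ux,\quad w=p^2h\,\bigl(v+V_0(u)\bigr),\qquad h=h_0(u)+O(p),\quad h_0(0)=1,
$$
which for $p\ne0$ parametrises an open part of $\{H=0\}$. Up to a scalar factor $1+O(p)$, the Hamiltonian vector field in these coordinates is
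\begin{equation}\label{red}
\dot u=p,\qquad \dot v=(A+4u)v+pR(u,v),
\end{equation}
where $R$ is holomorphic in $(u,v,\rho,\nu)$.
\end{lemma}

\begin{proof}
Substitute $y=-2ux$, $w=\frac\kappa2pxV$ and $x=\frac2\kappa ph$. The function $k(x,u,W)=x^{-3}H_3(x,-2ux,xW)$ is holomorphic, and $k(0,0,0)=\kappa$. The equation $H=0$ becomes
$$
h\,k\bigl(\tfrac2\kappa ph,u,\tfrac\kappa2pV\bigr)=\kappa\bigl(1-\tfrac{\kappa^2}8pV_1V_2\bigr).
$$
For $V$ in any fixed ball and small $u,\rho$, the implicit function theorem gives $h=h_0+O(p)$ with $h_0=\kappa/k(0,u,0)$.

Hamilton's equations give $\dot x/x=-2u+O(p)$, $\dot y/x=\rho+O(p)$ and $\dot w=Aw+x^2(G_0(u)+O(p))$. Hence $\dot u=-\dot y/(2x)-u\dot x/x=mp$ with a holomorphic $m$, and $\dot p/p=-2um$. It follows that
$$
\dot V=(A+2u+2um)V+G_1(u)+O(p),
$$
where $G_0$ and $G_1$ are holomorphic. Since $\partial_Vh=O(p)$, we have $\dot h=O(p)$. The identity $\dot x/x=\dot p/p+\dot h/h$ now gives $u(m-1)=O(p)$. Thus $m-1$ vanishes on the smooth hypersurface $p=0$, that is, $m=1+O(p)$. Finally, put $V=v+V_0$ with $V_0=-(A+4u)^{-1}G_1$ and divide the field by $m$.
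\end{proof}

We shall also use the variable $z=p^2v$. At fixed $u$, and for $|v|\le2$,
\begin{equation}\label{dz}
\Psi=O(p),\qquad \partial_zx=O(1),\qquad \partial_zy=-2u\,\partial_zx,\qquad \partial_zw=h_0\Id+O(p).
\end{equation}
The form $dx\wedge dy$ vanishes on the sections $u=\mathrm{const}$. Therefore the maps between these sections preserve
\begin{equation}\label{area}
J\,dz_1\wedge dz_2,\qquad J=\det\partial_zw=h_0^2+O(p).
\end{equation}

Write $v^*=(\bar v_2,\bar v_1)$. As $H$ is real, the whole construction is symmetric under $(u,v,\rho,\nu)\mapsto(\bar u,v^*,\bar\rho,\bar\nu)$.

\section{Bounded solutions in complex time}\label{Se:bounded}

Fix $\delta\in(0,1/2)$ and let $\eps$ vary in the sectors
$$
S=\{0<|\eps|<\eps_0,\ -\tfrac\pi2+\delta<\arg\eps<\tfrac{3\pi}2-\delta\},\qquad
S_0=\{\eps\in S:\ |\arg\eps|<\tfrac\pi2-\delta\}.
$$
Note that $S$ contains both $S_0$ and $-S_0$. Constants may depend on $\delta$. The large constants $L$ and $L_1$ below are chosen in this order, and $\eps_0$ is chosen last.

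The first equation of (\ref{red}) has the solution
$$
u=\frac\eps2\coth\frac{\eps\tau}2,\qquad p=-\frac{\eps^2}{4\sinh^2(\eps\tau/2)},
$$
with period $T=2\pi i/\eps$ and poles $jT$, $j\in\mathbb Z$. We have $e^{iT}=q$ and $|\arg T|<\pi-\delta$. The point $\tau_*=-T/2$ corresponds to $u=0$.

Let $\gamma$ be the unit vector in the direction of $i\sqrt T$. Both $\arg\gamma$ and $\arg(\gamma/T)$ lie in $(\delta/2,\pi-\delta/2)$. We introduce real coordinates $r,s$ and a function $d$ by
$$
\tau=rT+s\gamma,\qquad d(\tau)=|s|+|T|\,\mathrm{dist}(r,\mathbb Z).
$$
The function $d$ is comparable with the distance to the poles, and elementary bounds for $\sinh$ give
\begin{equation}\label{p}
\tfrac14|\eps|^2e^{-|\Re(\eps\tau)|}\le|p|\le C\,d(\tau)^{-2}.
\end{equation}

\subsection{Three solutions}

Let $\mathcal C$ be the closed cone $|\arg\tau|\le\delta/4$. The \emph{left} and \emph{right shadows} of the pole $jT$ are $jT+L-\mathcal C$ and $jT-L+\mathcal C$. Each contains the disc of radius $L\sin(\delta/4)$ about $jT$. We use three domains.
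\begin{itemize}
\item For $\eps\in S$, $D_0$ is the complement of the left shadows with $j<0$ and the right shadows with $j\ge0$.
\item For $\eps\in S_0$, $D_+$ is the complement of all left shadows, and $D_-$ is the complement of all right shadows.
\end{itemize}

The cone $\mathcal C$ lies in the half-plane $r\ge0$, at an angle of at least $\delta/4$ to its boundary. For $\eps\in S_0$ the same holds for the half-plane $s\le0$, which is $\Re(\eps\tau)\ge0$. Hence, for $L_1$ large,
$$
\Pi_0=\{-1\le r\le0,\ d\ge L_1\}\subset D_0,\qquad \Pi_\pm=\{\mp s\ge0,\ d\ge L_1\}\subset D_\pm .
$$
In particular, the line $r=-1/2$ separates the two groups of shadows that define $D_0$. So each of the three domains has the form $g_-(\Im\tau)<\Re\tau<g_+(\Im\tau)$, where $g_-<g_+$ are infinite or Lipschitz with constant $\cot(\delta/4)$.

\begin{lemma}\label{sol}
On each of $D_0,D_+,D_-$ the second equation of (\ref{red}) has exactly one holomorphic solution with $|v|\le1$. These solutions $v^0,v^+,v^-$ are holomorphic in $(\tau,\eps,\nu)$.
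\end{lemma}

\begin{proof}
Let $f=4uv+pR(u,v)$. On our domains, for $|v|\le1$, both $f$ and $\partial_vf$ are $O(\eps_0+L^{-1})$. Every point of a domain lies on a graph $\Re\tau=g(\Im\tau)$ which is contained in the domain and has Lipschitz constant at most $\cot(\delta/4)$. The equation $\dot v=Av$ has no non-zero bounded solution on such a graph. So a solution with $|v|\le1$ is the same as a solution, in the unit ball, of
$$
v_1(\tau)=-\int_\tau^{\Im\sigma=+\infty}e^{-i(\tau-\sigma)}f_1\,d\sigma,\qquad
v_2(\tau)=\int_{\Im\sigma=-\infty}^\tau e^{i(\tau-\sigma)}f_2\,d\sigma ,
$$
where the integrals are taken along such graphs. The kernels have modulus $e^{-|\Im(\tau-\sigma)|}$. Thus the integrals do not depend on the graph and are bounded by $\sup|f|/\sin(\delta/4)$. For large $L$ and small $\eps_0$, the right-hand side is a contraction of the unit ball of bounded holomorphic functions.

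The paths can be chosen to end along the line $r=-1/2$ in $D_0$, and along rays parallel to the sides of $\pm\mathcal C$ in $D_\pm$. The distance from such a path to the $j$th shadow grows linearly in $|j|$. So the path, and its small translates, can be used for all nearby $\eps$. The iterates and their limit are therefore jointly holomorphic.
\end{proof}

Uniqueness implies
\begin{equation}\label{sym}
v^\pm(\tau+T)=v^\pm(\tau),\qquad
v^\pm(\bar\tau;\bar\eps,\bar\nu)=v^\pm(\tau;\eps,\nu)^*,\qquad
v^0(\bar\tau;-\bar\eps,\bar\nu)=v^0(\tau;\eps,\nu)^*.
\end{equation}
Being periodic and bounded, $v^\pm$ is a holomorphic function of $u$ near $\pm\eps/2$. So $\Psi(u,v^\pm)$ is the invariant analytic curve tangent at the origin to the eigenvector with eigenvalue $\mp\eps$.

For real parameters and $\tau=\tau_*+t$ with $t\in\mathbb R$, these solutions are real and $p=\eps^2/(4\cosh^2(\eps t/2))$. They are the stable and unstable separatrices that follow the loop, and they first reach $y=0$ at $t=0$. We put $z^0=p^2v^0$, $z^\pm=p^2v^\pm$, and define the \emph{splitting vector}
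$$
\Delta=z^+(\tau_*)-z^-(\tau_*).
$$

\subsection{Differences of solutions}

Since $(p^2)\dot{}=-4up^2$, the difference $\zeta=p^2(v'-v'')$ of two solutions with $|v'|,|v''|\le2$ satisfies
\begin{equation}\label{lin}
\dot\zeta=(A+P)\zeta,\qquad P=p\int_0^1\partial_vR\bigl(u,v''+\theta(v'-v'')\bigr)\,d\theta,\qquad |P|\le C|p|.
\end{equation}
For $v'=v''$ this is the variational equation in the variable $z$.

\begin{lemma}\label{ray}
Let $P$ be continuous on a ray with direction $-\gamma$, and let $m=\int|P|\,|d\tau|\le1/2$. Then $\dot\zeta=(A+P)\zeta$ has a solution $\phi$ such that $e^{i\tau}\phi\to(1,0)$ at infinity and $|e^{i\tau}\phi-(1,0)|\le e^m-1<2/3$. Every bounded solution is a multiple of $\phi$. If $P$ is replaced by another such matrix $P'$, then $e^{i\tau}\phi$ changes by $O(\int|P-P'|\,|d\tau|)$.

The same holds on a ray with direction $\gamma$, with $e^{-i\tau}\phi\to(0,1)$.
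\end{lemma}

\begin{proof}
We find $\chi=e^{i\tau}\phi$ from the Volterra equation
$$
\chi(\tau)=(1,0)+\int_\infty^\tau\mathrm{diag}\bigl(1,e^{2i(\tau-\sigma)}\bigr)P\chi\,d\sigma .
$$
Its diagonal kernel has norm one, so the Neumann series gives existence and both estimates. By Liouville's formula, the Wronskian of two independent solutions has a non-zero limit. As $\phi\to0$, a bounded solution must be proportional to $\phi$.
\end{proof}

We call $\phi$ the \emph{normalised solution}. We apply the lemma on rays in $\Pi_0$ along which $|s|$ increases. If such a ray starts at $\tau$, then $m\le C/d(\tau)\le1/2$ by (\ref{p}), provided $L_1$ is large. For the rays from $\tau_*$ we have $m=O(\eps)$. Parametrising the rays by real multiples of $i\sqrt T$, we see from the Neumann series that $\phi$ depends holomorphically on the parameters.

The normalisation is the same on all parallel rays of a half-strip of $\Pi_0$. Indeed, for fixed $\eps$ the strip has finite width, so the continuation of $e^{i\tau}\phi$ is bounded on the half-strip. The derivative of its first component is then $O(p)$, which tends to zero at infinity.

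\section{Stokes constants and their gluing}

\subsection{An exact expression for the splitting vector}

For $\eps\in S$, both $z^0(\tau-T)$ and $z^0(\tau)$ are solutions on the two rays $r=0$, $|s|\ge L_1$. Taking limits along these rays, we define $\bm B=(B_1,B_2)$ by
\begin{equation}\label{B}
B_1=\lim_{s\to-\infty}e^{i\tau}\bigl(z^0_1(\tau-T)-z^0_1(\tau)\bigr),\qquad
B_2=\lim_{s\to+\infty}e^{-i\tau}\bigl(z^0_2(\tau-T)-z^0_2(\tau)\bigr).
\end{equation}
By Lemma~\ref{ray}, on each ray the difference is $B_k$ times the normalised solution. Evaluation at $s=\mp L_1$ shows that $\bm B$ is holomorphic and bounded on $S$. By (\ref{sym}), $\bm B(-\bar\eps,\bar\nu)=\bm B(\eps,\nu)^*$.

\begin{lemma}\label{exact}
For $\eps\in S_0$ we have, on the halves $s\le0$ and $s\ge0$ of $\Pi_0$ respectively,
\begin{equation}\label{c}
z^+-z^0=c_1\phi_1,\qquad z^0-z^-=c_2\phi_2,\qquad c_1=\frac{B_1}{1-q},\quad c_2=\frac{qB_2}{1-q}.
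\end{equation}
Here $\phi_1,\phi_2$ are the normalised solutions of the corresponding equations (\ref{lin}). Moreover, there are matrices $M$ and $\tilde M$, holomorphic in $(\eps,\nu)$ and equal to $\Id+O(\eps)$, such that
\begin{equation}\label{key}
2\sinh(\pi/\eps)\,\Delta=M\bm B(\eps)=\tilde M\bm B(-\eps).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{ray} gives the first two equalities in (\ref{c}) with some constants $c_1,c_2$. By the periodicity of $z^\pm$, on the rays $r=0$ we have
$$
z^0(\tau-T)-z^0(\tau)=
\begin{cases}
c_1\bigl(\phi_1(\tau)-\phi_1(\tau-T)\bigr),&s<0,\\
c_2\bigl(\phi_2(\tau-T)-\phi_2(\tau)\bigr),&s>0.
\end{cases}
$$
So (\ref{B}) gives $B_1=(1-q)c_1$ and $B_2=(q^{-1}-1)c_2$.

Now add the two differences in (\ref{c}) at $\tau_*$, where $e^{-i\tau_*}=e^{-\pi/\eps}$. This gives the first equality in (\ref{key}), where $M$ has the columns $e^{i\tau_*}\phi_1(\tau_*)$ and $e^{-i\tau_*}\phi_2(\tau_*)$. To obtain the second equality, write the first one at $(\bar\eps,\bar\nu)$ and apply $*$, using $\Delta(\bar\eps,\bar\nu)^*=\Delta(\eps,\nu)$ and $\bm B(\bar\eps,\bar\nu)^*=\bm B(-\eps,\nu)$.
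\end{proof}

\subsection{Removal of the monodromy}

By (\ref{key}), when $\rho$ makes a full turn the vector $\bm B$ is multiplied by $G=\tilde M^{-1}M=\Id+O(\eps)$. We remove this factor by a matrix factorisation of the Birkhoff--Malgrange--Sibuya type.

\begin{lemma}\label{glue}
There is a vector $\bm\beta=(\beta_1,\beta_2)$, holomorphic in $(\rho,\nu)$ near $(0,\nu_0)$, such that
$$\bm B(\eps)=\bigl(\Id+O(\eps)\bigr)\bm\beta(\eps^2)\qquad\text{for }0\le\arg\eps\le\pi .$$
\end{lemma}

\begin{proof}
Let $\chi(\theta)$ be a smooth function equal to $1$ near $\theta=0$ and to $0$ for $\theta\ge\pi/4$. For $0\le\arg\rho\le2\pi$ put
$$
Q=\Id+\chi(\arg\rho)\bigl(G(\sqrt\rho)-\Id\bigr),\qquad \hat{\bm B}(\rho)=Q\,\bm B(\sqrt\rho).
$$
Near $\arg\rho=0$ we have $\hat{\bm B}=\bm B(-\sqrt\rho)$, which continues the values taken near $\arg\rho=2\pi$. So $\hat{\bm B}$ is smooth, single-valued and bounded on a punctured disc. It satisfies $\partial_{\bar\rho}\hat{\bm B}=Z\hat{\bm B}$, where $Z=(\partial_{\bar\rho}Q)Q^{-1}=O(|\rho|^{-1/2})$ is smooth for $\rho\ne0$ and holomorphic in $\nu$.

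Consider the matrix equation
$$
Y(\rho)=\Id+\frac1\pi\iint_{|\sigma|<\rho_0}\frac{\rho}{\sigma(\rho-\sigma)}\,Z(\sigma)Y(\sigma)\,d\Re\sigma\,d\Im\sigma .
$$
By scaling, the integral of $|\rho|\,|\sigma|^{-3/2}|\rho-\sigma|^{-1}$ over the plane equals $C|\rho|^{1/2}$. For small $\rho_0$ the equation is therefore solved by contraction in the supremum norm. The solution $Y=\Id+O(|\rho|^{1/2})$ is holomorphic in $\nu$.

The kernel equals $(\rho-\sigma)^{-1}+\sigma^{-1}$, so $\partial_{\bar\rho}Y=ZY$, and $Y$ is smooth for $\rho\ne0$. Hence $\bm\beta=Y^{-1}\hat{\bm B}$ is holomorphic for $\rho\ne0$. It is bounded, so it extends holomorphically to $\rho=0$.
\end{proof}

\section{Elliptic energy in terms of the Stokes constants}\label{Se:energy}

In this section $\eps\in S_0$.

\subsection{Domain of the normal form}

We need a polynomial lower bound for the radius of convergence in Moser's theorem, and obtain it by the classical majorant argument. In the coordinates $\xi=(\eps x+y,\ \eps x-y,\ w_1,\ w_2)$ the Hamiltonian vector field is $\Lambda\xi+f(\xi)$, where $\Lambda=\mathrm{diag}(\eps,-\eps,-i,i)$ and $f$ starts with quadratic terms.

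\begin{lemma}\label{moser}
On the polydisc $|\xi|<|\eps|^4/2$ there is a holomorphic change $\Phi$, tangent to the identity and with $D\Phi=\Id+O(\eps)$, which brings the system to the form
\begin{equation}\label{nf}
\dot\xi_{1,2}=\pm(\eps+n_1)\xi_{1,2},\qquad \dot\xi_{3,4}=\pm(-i+n_2)\xi_{3,4},\qquad n_1,n_2=O(\eps^2).
\end{equation}
The functions $n_1$, $n_2$, $H\circ\Phi$ and $E_e\circ\Phi$ are bounded by $1$ and are holomorphic functions of $\xi_1\xi_2$, $\xi_3\xi_4$ and the parameters. Moreover, $E_e\circ\Phi$ equals $\xi_3\xi_4$ times a function whose value at the origin is $1$.
\end{lemma}

\begin{proof}
The resonant monomials are $(\xi_1\xi_2)^k(\xi_3\xi_4)^l\xi_j\partial_j$. There is a unique formal change $\Phi=\mathrm{id}+\varphi$, with $\varphi$ free of resonant terms, such that the new field $\Lambda\xi+g$ has only resonant terms.

Let $\Phi_0$ be a formal symplectic change to the Birkhoff normal form, so that $E_e\circ\Phi_0=\xi_3\xi_4$. The map $\Theta=\Phi_0^{-1}\circ\Phi$ conjugates two normal forms. It therefore preserves their semisimple part $\Lambda\xi$ and consists of resonant terms. This gives the stated form of $H\circ\Phi$ and of $E_e\circ\Phi=\Theta_3\Theta_4$. It also shows that $\xi_1\xi_2$ and $\xi_3\xi_4$ are series in the integrals $\Theta_1\Theta_2$ and $\Theta_3\Theta_4$. So they are integrals, and $g=(n_1\xi_1,-n_1\xi_2,n_2\xi_3,-n_2\xi_4)$.

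Put $\mathcal D_1=\xi_1\partial_1-\xi_2\partial_2$, $\mathcal D_2=\xi_3\partial_3-\xi_4\partial_4$ and $\mathcal L=\eps\mathcal D_1-i\mathcal D_2-\Lambda$. The conjugacy equation is
$$
\mathcal L\varphi+g=f\circ\Phi-n_1\mathcal D_1\varphi-n_2\mathcal D_2\varphi .
$$
Let $\|\cdot\|$ be the sum of the moduli of all Taylor terms at $|\xi_j|=|\eps|^4$. On a non-resonant monomial, $\mathcal L$ acts as multiplication by $k\eps-il$ with integers $(k,l)\ne0$. On the same monomial, $\mathcal D_1$ and $\mathcal D_2$ act by factors of modulus at most $|k|+1$ and $|l|+1$. Since $|k\eps-il|\ge c|\eps|(|k|+|l|)$, we get
$$
\|\varphi\|+\|\mathcal D_j\varphi\|\le C|\eps|^{-1}\|\mathcal L\varphi\|,\qquad \|n_j\|\le|\eps|^{-4}\|g\|,
$$
and the same bounds hold for truncations. The majorant of $f$ at a radius $\varrho\le c|\eps|$ is at most $C_0(\varrho/|\eps|)^2$.

Let $m_N$ be the norm of the terms of degree at most $N$ in $\mathcal L\varphi+g$. The two summands have no monomials in common. So $m_1=0$ and, as long as $m_N\le5C_0|\eps|^6$,
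$$
m_{N+1}\le C_0|\eps|^{-2}\bigl(|\eps|^4+C|\eps|^{-1}m_N\bigr)^2+C|\eps|^{-5}m_N^2\le5C_0|\eps|^6 .
$$
Thus $\|\varphi\|=O(\eps^5)$ and $\|n_j\|=O(\eps^2)$. Cauchy's inequality gives the bound for $D\Phi$.

Finally, $\Theta$ commutes with $\mathcal D_2$. Hence the Hamiltonian field of $E_e$, which is $\Phi_{0*}(-i\mathcal D_2)$, equals $\Phi_*(-i\mathcal D_2)$. This field converges and is $O(\eps^3)$ in the coordinates $(x,y,w)$. So $E_e$ converges and is bounded as stated.
\end{proof}

In particular, $E_e$ is holomorphic and bounded by $1$ for $|(x,y,w)|\le c|\eps|^4$.

\subsection{Continuation along the stable separatrix}

Let $\ell=3\log|\eps|^{-1}$. If $\Re(\eps\tau)\ge\ell-1$, then $p=O(\eps^5)$. So $\mathcal E(\tau,z)=E_e(\Psi(u,z/p^2))$ is defined there for all $|v|\le2$.

Now let $\tau\in\Pi_+$ and $\Re(\eps\tau)\le\ell$. The ray $\tau+t$, $t\ge0$, lies in $D_+$, and $d(\tau+t)\ge c(d(\tau)+t)$. Since $e^{At}$ is an isometry, (\ref{p}) and Gronwall's inequality show that solutions of (\ref{lin}) satisfy
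\begin{equation}\label{gron}
|\zeta(\tau+t)-e^{At}\zeta(\tau)|\le C|\zeta(\tau)|/d(\tau).
\end{equation}
Up to the line $\Re(\eps\tau)=\ell$ we have $|p|^2\ge|\eps|^{10}/16$. Hence a solution starting in the tube $|z-z^+(\tau)|<|\eps|^{11}$ reaches this line with $|v|<2$. This extends $\mathcal E$ to a holomorphic first integral on the tube, with $|\mathcal E|\le1$.

By (\ref{key}), $z^-(\tau_*)$ lies in the tube. The function
$$
E(\eps,\nu)=\mathcal E\bigl(\tau_*,z^-(\tau_*)\bigr)
$$
is holomorphic for $\eps\in S_0$, and for real parameters it equals $E_e^1$.

\subsection{Evaluation of the energy}

For $\eps\in S$, let $\eta_1$ and $\eta_2$ be the solutions of the variational equation along $z^0$ normalised at $s\to-\infty$ and $s\to+\infty$ respectively. By (\ref{area}), $\mathcal W=J\det(\eta_1,\eta_2)$ does not depend on $\tau$. Evaluation at $\tau_*$ gives $\mathcal W=1+O(\eps)$. We define
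\begin{equation}\label{F}
F(\eps,\nu)=B_1B_2\mathcal W .
\end{equation}
This function is holomorphic and bounded on the large sector $S$. By (\ref{sym}), $F(-\bar\eps,\bar\nu)=\overline{F(\eps,\nu)}$.

\begin{lemma}\label{energy}
For $\eps\in S_0$ we have $E/q=F+O(|\eps|^{-46}|q|\,|\bm B|^2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the integral and its differential along $z^0$.} Fix $\eps$ and consider the ray $\tau_*+s\gamma$, $s\le0$. By (\ref{c}), $z^0$ stays in the domain of $\mathcal E$ on this ray. Since $\Psi(u,v^0)\to0$, we have $\mathcal E(\tau,z^0)=0$.

By Lemma~\ref{moser}, near the origin $E_e=W_1W_2$, where $W_k$ equals $w_k$ up to quadratic terms and vanishes on the stable separatrix. By (\ref{dz}), $\partial_z(W\circ\Psi)\to h_\infty\Id$ as $s\to-\infty$, uniformly for $|v|\le1$, with $h_\infty=h_0(\eps/2)$. Together with (\ref{c}) and (\ref{area}), this gives the following limits along $z^0$:
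$$
e^{i\tau}W\to(-c_1h_\infty,0),\qquad e^{i\tau}\partial_z\mathcal E\to-c_1h_\infty^2\,dz_2,\qquad J\to h_\infty^2 .
$$
Define a vector $\eta$ by $\partial_z\mathcal E(\tau,z^0)=J\det(\eta,\cdot)$. Both $\mathcal E$ and the form (\ref{area}) are invariant, so $\eta$ solves the variational equation. The limits show that $e^{i\tau}\eta\to(-c_1,0)$. By Lemma~\ref{ray}, $\eta=-c_1\eta_1$. We have proved
\begin{equation}\label{dE}
\mathcal E(\tau,z^0)=0,\qquad \partial_z\mathcal E(\tau,z^0)\,\eta_2=-c_1\mathcal W .
\end{equation}

\emph{Step 2: choice of the point.} As in Lazutkin's method \cite{Lazutkin}, we evaluate the integral at a logarithmic distance from a pole. Let $\tau_0$ be the point of the segment $[\tau_*,0]$ where $|e^{-i\tau_0}|=|\eps|^{12}$. The segment $[\tau_*,\tau_0]$ lies in $\Pi_0\cap\Pi_+\cap\Pi_-$, and on it (\ref{c}) gives
$$
|z^+-z^0|\le C|\eps|^{12},\qquad |z^0-z^-|\le C|q|^{1/2}.
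$$
So $z^0$ and $z^-$ stay in the tube of half the radius. Consequently $E=\mathcal E(\tau_0,z^-(\tau_0))$, and (\ref{dE}) holds at $\tau_0$. Put
$$\vartheta=|c_2e^{i\tau_0}|\le C|\eps|^{-12}|qB_2|.$$

\emph{Step 3: linearisation.} On the ray $\tau_0+s\gamma$, $s\ge0$, we have $|z^0-z^-|\le C\vartheta e^{-cs}$. The matrices $P$ in the equations for $\phi_2$ and $\eta_2$ differ by at most
$$
C|p|\,|v^0-v^-|=C|p|^{-1}|z^0-z^-|\le C|\eps|^{-2}\vartheta\,e^{(|\eps|-c)s},
$$
where we used (\ref{p}). By Lemma~\ref{ray}, $z^0-z^-=c_2\eta_2+O(|\eps|^{-2}\vartheta^2)$ at $\tau_0$.

In the smaller tube, Cauchy's inequalities give $\partial_z\mathcal E=O(|\eps|^{-11})$ and $\partial^2_z\mathcal E=O(|\eps|^{-22})$. Taylor's formula at $z^0(\tau_0)$ and (\ref{dE}) now yield
$$
E=c_1c_2\mathcal W+O(|\eps|^{-22}\vartheta^2)=\frac{qF}{(1-q)^2}+O\bigl(|\eps|^{-46}|q|^2|\bm B|^2\bigr).
$$
Since $|F|\le C|\bm B|^2$, the lemma follows.
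\end{proof}

\section{Proof of the splitting formulae}\label{Se:proof}

Let $\eps>0$ and $\nu$ be real, so that $\Delta_2=\bar\Delta_1$. By Lemmas~\ref{exact} and~\ref{glue}, both $\bm B$ and $\bm\beta$ have the form $q^{-1/2}(\Id+O(\eps))\Delta$. The components of $\Delta$ have equal moduli, and therefore
\begin{equation}\label{comp}
B_k=q^{-1/2}\Delta_k\bigl(1+O(\eps)\bigr),\qquad \beta_k=q^{-1/2}\Delta_k\bigl(1+O(\eps)\bigr),\qquad k=1,2.
\end{equation}
Hence $F=|\beta_1|^2(1+O(\eps))$ and $|\bm B|^2\le C|F|$. Lemma~\ref{energy} now gives (\ref{T3}), and also (\ref{T1}) with $\beta=\beta_1$. In particular, $E_e^1$, $\Delta$ and $\beta$ vanish simultaneously.

We obtain the expansion of $F$ by the Cauchy--Heine argument that underlies the Ramis--Sibuya theorem (see \cite{Balser}). Write Lemma~\ref{energy} at $(\bar\eps,\bar\nu)$ and take complex conjugates. Since $E$ is real for real parameters, we get the same estimate with $F(-\eps)$ in place of $F(\eps)$. Thus
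\begin{equation}\label{jump}
F(\eps)-F(-\eps)=O(|\eps|^{-K}|q|),\qquad \eps\in S_0 .
\end{equation}

Fix $\rho_1<\eps_0^2$ and let $|\theta|<\pi/2-\delta$. Let $\Gamma_\theta$ be the boundary of the disc $|\sigma|<\rho_1$ slit along $\arg\sigma=2\theta$. As $F$ is bounded, Cauchy's formula applies to $F(\sqrt\sigma)$ in the slit disc. For $\theta<\arg\eps<\theta+\pi$ it gives
\begin{equation}\label{CH}
F(\eps)-\sum_{k<N}\alpha_k\rho^k=\frac{\rho^N}{2\pi i}\int_{\Gamma_\theta}\frac{F(\sqrt\sigma)\,d\sigma}{\sigma^N(\sigma-\rho)},
\qquad
\alpha_k=\frac1{2\pi i}\int_{\Gamma_\theta}\frac{F(\sqrt\sigma)\,d\sigma}{\sigma^{k+1}} .
\end{equation}
Here the two sides of the slit are combined before the Cauchy kernel is expanded, so only the jump (\ref{jump}) is integrated along the slit. There $|\sigma-\rho|\ge|\sigma|\sin(\arg\eps-\theta)$. For $|\rho|\le\rho_1/2$ the circle contributes $O(|\rho/\rho_1|^N)$. Therefore
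\begin{equation}\label{gev}
\Bigl|F(\eps)-\sum_{k<N}\alpha_k\eps^{2k}\Bigr|\le\frac{C}{\sin(\arg\eps-\theta)}\,\frac{\Gamma(2N+K)}{(2\pi\cos\theta)^{2N+K}}\,|\eps|^{2N}.
\end{equation}
By uniqueness of asymptotic expansions, the $\alpha_k$ do not depend on $\theta$. They are holomorphic in $\nu$, and the choice $\theta=0$ gives
\begin{equation}\label{coef}
|\alpha_k(\nu)|\le C\,(2k+K)!\,(2\pi)^{-2k}
\end{equation}
for complex $\nu$ near $\nu_0$.

For $\eps>0$ take $\theta=-N^{-1/2}$. Then $(\cos\theta)^{-2N-K}$ is bounded, so the right-hand side of (\ref{gev}) is at most $C(2N+K)!(\eps/2\pi)^{2N}$. The error $\eps^{-K}q$ in Lemma~\ref{energy} obeys the same bound, because $e^{-x}\le n!/x^n$ for $x>0$. This proves (\ref{T2}). It also shows that the $\alpha_k$ are real for real $\nu$ and do not depend on $\delta$.

Watson's theorem \cite{Balser} concerns a holomorphic function on a sector of opening greater than $\pi$ whose remainders of order $n$ are bounded by $C^{n+1}n!|\eps|^n$. It states that the function is determined by its series and is its Borel sum in the bisecting direction. By (\ref{gev}), this applies to $F$ for all directions in $(\delta,\pi-\delta)$. As $\delta$ is arbitrary, (iii) follows. Theorem~\ref{main} is proved, except for the claim on reversible families, which is treated in the next section.

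For fixed $\nu$, the function $\beta$ either vanishes identically or has a zero of finite order $m\ge0$ at $\rho=0$. Comparing (\ref{T1}) with (\ref{T2}) in these two cases gives Corollary~\ref{cor}.

\section{Homoclinic orbits in reversible families}

Let the family be reversible and the parameters real. The involution $\mathcal R$ exchanges the points where the two separatrices first meet $y=0$. In the notation of Lemma~\ref{blow}, this means $V_1^+=V_2^-=\overline{V_1^-}$ at $\tau_*$. So $\Delta_1$ is purely imaginary, and (\ref{comp}) gives $|\Im\beta_1|=|\beta_1|(1+O(\eps))$. We may therefore take
$$
\beta(\rho,\nu)=\frac1{2i}\Bigl(\beta_1(\rho,\nu)-\overline{\beta_1(\bar\rho,\bar\nu)}\Bigr)
$$
in (\ref{T1}). This completes the proof of Theorem~\ref{main}.

To prove Theorem~\ref{two} we follow the rotation of the unstable separatrix during its passage near the equilibrium. This argument is used in \cite{MHO} for regular perturbations and in \cite{BGG2} for $L_3$.

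\begin{proof}[Proof of Theorem~\ref{two}]
Assume case (b) of Corollary~\ref{cor}. Then $\Delta_1\ne0$, its argument is constant, and $\log|\Delta_1|\sim-\pi/\eps$. By uniqueness, the change $\Phi$ of Lemma~\ref{moser} is real and commutes with $\mathcal R$. In the coordinates of (\ref{nf}), the real fixed points of $\mathcal R$ are therefore given by $\xi_1=\xi_2$, $\xi_3\in\mathbb R$.

Consider the separatrices at $\tau_*+t_1$, where $t_1=\ell/\eps$. There $p\sim\eps^5$, so both have $c\eps^6\le\xi_2\le C\eps^6$. The stable one has $\xi_1=\xi_3=0$. By (\ref{gron}), (\ref{dz}) and Lemma~\ref{moser}, the unstable one has
$$
\xi_3=-e^{-it_1}\Delta_1\bigl(1+O(\eps)\bigr),\qquad \xi_1=O(|\Delta_1|).
$$
Its energy is zero, and Cauchy's inequalities for $H\circ\Phi$ give
$$
0=-\tfrac12\xi_1\xi_2+|\xi_3|^2+O\bigl(\eps^{-16}(|\xi_1\xi_2|+|\xi_3|^2)^2\bigr).
$$
Hence $\xi_1\xi_2\sim2|\Delta_1|^2$. In particular, $\xi_1>0$ and $\log(\xi_2/\xi_1)\sim2\pi/\eps$.

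By (\ref{nf}), the orbit reaches $\xi_1=\xi_2$ after a further time $t_2\sim\pi/\eps^2$, without leaving the polydisc. At that moment
$$
\arg\xi_3=-t_1-\bigl(1+O(\eps^2)\bigr)t_2+O(1)\sim-\pi/\eps^2 ,
$$
and this branch of the argument is continuous in $\eps$. For every large $n$ it equals $-\pi n$ at some $\eps_n\sim n^{-1/2}$. For these values the unstable separatrix contains a fixed point of $\mathcal R$. It is therefore a symmetric homoclinic orbit, with one round before that point and one after it. Formula (\ref{mu}) gives the asymptotics of $\mu_n$.
\end{proof}

\section{Melnikov integral and divergence of the series}

In this section we prove Theorem~\ref{generic}. The plan of deducing $a_0\ne0$ from analyticity and a Melnikov integral is proposed in \cite{GL}; a result of this kind for Klein--Gordon equations is proved in \cite{GGSZ}. The use of potential theory to pass from one divergent example to generic divergence follows P\'erez-Marco \cite{PM}.

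We call $\limsup(|c_k|/(2k)!)^{1/2k}$ the \emph{type} of the series $f=\sum c_k\rho^k$, and use two elementary properties.

First, the series of type less than $1/2\pi$ form an algebra which contains all convergent series. This algebra contains $\log(1+f)$ whenever it contains $f$ and $f(0)=0$. Indeed, for each $\varrho>2\pi$ the norm $\sum|c_k|\varrho^{2k}/(2k)!$ is submultiplicative, and $\|f^n\|\le\|f\|^n/n!$ if $f(0)=0$.

Second, the type is preserved by an analytic substitution $\rho\mapsto\rho g(\rho)$ with $g(0)=1$. Indeed, Cauchy's inequality on the circle $|\rho|=1/n$ bounds the new $n$th coefficient by $C\sum_j|c_{n-j}|n^j$. Since $(2n-2j)!\le(2n)!\,(e/2n)^{2j}$, the type does not increase. The same applies to the inverse substitution. As $\rho=(\lambda/\omega_0)^2(1+O(\lambda^2))$, the two equalities in (\ref{type}) are equivalent.

\subsection{An explicit family}

Consider the reversible admissible family
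\begin{equation}\label{model}
H_{\mu,\nu}=\frac{y_1^2}2+I-\mu x_1+\frac{x_1^3}3-\frac{x_1x_2^2}{48}+\nu(x_1^2-\mu)x_2 .
\end{equation}

\begin{lemma}\label{example}
For the family (\ref{model}), $\alpha_0''(0)>0$ and the series $\sum\alpha_k''(0)\rho^k$ has type $1/2\pi$.
\end{lemma}

\begin{proof}
The saddle-centre is at $x_1=-\sqrt\mu$, $x_2=0$ for all $\nu$. For $\nu=0$ we have $\lambda^2=2\sqrt\mu$ and $\omega^2=1+\lambda^2/48$. The loop is then $x_2=0$, $x_1=X-\lambda^2/2$, where
$$
X=\frac{3\lambda^2}{2\cosh^2(\lambda t/2)},\qquad \ddot X=\lambda^2X-X^2 .
$$
Fix $\mu$. By the symmetry $(x_2,y_2,\nu)\mapsto-(x_2,y_2,\nu)$, the first variations of the separatrices in $\nu$ have only $(x_2,y_2)$-components. The variations $f^\pm$ of $x_2$ solve
$$
\ddot f+(\omega^2-X/24)f=\ddot X,\qquad f^\pm(\pm\infty)=0 .
$$
Let $\psi$ be the solution of the homogeneous equation with $\psi\sim e^{i\omega t}$ as $t\to+\infty$, and let $f=f^--f^+$. Since $E_e$ vanishes to second order on the stable separatrix, $E_e^1=\nu^2E_2+O(\nu^3)$, where
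$$
E_2=\lim_{t\to+\infty}\frac{\dot f^2+\omega^2f^2}{2\omega}=\frac{|\mathcal M|^2}{2\omega},\qquad
\mathcal M=\dot f\psi-f\dot\psi=\int_{-\infty}^\infty\psi\ddot X\,dt .
$$

Put $\mathcal I_k=\int\psi X^k\,dt$. The equation for $X$ gives $\mathcal M=\lambda^2\mathcal I_1-\mathcal I_2$. Integration by parts gives $\mathcal M=-\omega^2\mathcal I_1+\mathcal I_2/24$. Hence $25\mathcal M=(\lambda^2-24\omega^2)\mathcal I_1$.

The substitution $\tanh(\lambda t/2)$ turns the homogeneous equation into Legendre's equation. With $\sigma=i/\eps$ we obtain $\psi=\Gamma(1-2\sigma)\,\mathsf P^{2\sigma}_{-1/2}(\tanh(\lambda t/2))$. Formula 7.132.1 of \cite{GR} gives
$$
\mathcal I_1=3\lambda\,\Gamma(1-2\sigma)\int_{-1}^1\mathsf P^{2\sigma}_{-1/2}(x)\,dx
=3\lambda\,\Gamma(1-2\sigma)\,\frac{\pi\,2^{2\sigma}\,\Gamma(1+\sigma)\Gamma(1-\sigma)}{\Gamma(5/4)^2\,\Gamma(3/4-\sigma)^2}.
$$
We now use $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$ and Stirling's series for $\log\Gamma(3/4-\sigma)$. The result is the asymptotic expansion
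\begin{equation}\label{stirling}
e^{2\pi/\eps}E_2\asymp C_*\,\omega\,(24\omega^2-\lambda^2)^2\,
\exp\Bigl(4\sum_{k\ge1}\frac{(-1)^k\,\mathsf B_{2k+1}(3/4)}{2k(2k+1)}\,\rho^k\Bigr),
\end{equation}
where $C_*>0$ and the $\mathsf B_n$ are the Bernoulli polynomials.

The estimates of Section~\ref{Se:proof} are uniform for complex $\nu$, so the expansion of $E/q$ can be differentiated in $\nu$. As $E=O(\nu^2)$, it does not matter here whether $\mu$ or $\eps$ is kept fixed. Thus (\ref{stirling}) is the series $\frac12\sum\alpha_k''(0)\rho^k$, and $\alpha_0''(0)>0$.

Since $|\mathsf B_{2k+1}(3/4)|\sim2(2k+1)!/(2\pi)^{2k+1}$, the series in the exponent has type $1/2\pi$. The prefactor is convergent and does not vanish at $\rho=0$. By the first property above, the type of (\ref{stirling}) is not less than $1/2\pi$. By (\ref{coef}) and Cauchy's inequality it is not greater.
\end{proof}

\subsection{Passage to generic families}

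Take any admissible family depending analytically on $\nu\in[0,1]$. The functions $\alpha_k$ extend holomorphically to a connected complex neighbourhood of $[0,1]$, where (\ref{coef}) holds. Put
$$
\psi_k(\nu)=\frac1{2k}\log\frac{(2\pi)^{2k}|\alpha_k(\nu)|}{(2k)!},\qquad \psi_\infty=\limsup_{k\to\infty}\psi_k\le0,
$$
and let $\psi^*$ be the upper semicontinuous regularisation of $\psi_\infty$. The $\psi_k$ are subharmonic (we allow the constant $-\infty$) and uniformly bounded above. The Brelot--Cartan theorem and Hartogs' lemma \cite[\S3.4]{Ransford} state the following:
\begin{itemize}
\item $\psi^*$ is subharmonic, and $\psi_\infty=\psi^*$ outside a polar set, which has Hausdorff dimension zero;
\item if $\psi^*<-c$ on a closed disc, then $\psi_k<-c$ on that disc for all large $k$.
\end{itemize}
By the maximum principle, either $\psi^*<0$ everywhere or $\psi^*\equiv0$. In the second case (\ref{type}) holds outside a polar set.

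For the family (\ref{model}) the first case is impossible. Otherwise Hartogs' lemma and Cauchy's inequality at $\nu=0$ would show that $\sum\alpha_k''(0)\rho^k$ has type less than $1/2\pi$, contrary to Lemma~\ref{example}. The same lemma shows that $\alpha_0\not\equiv0$. So we can choose $\nu_*\in[0,1]$ for which $\alpha_0>0$ and (\ref{type}) holds. We put $H^*_\mu=H_{\mu,\nu_*}$.

Conditions (\ref{adm}) are convex, so $(1-\nu)H_\mu+\nu H^*_\mu$ is admissible for all $\nu\in[0,1]$. For this family $\psi_\infty(1)=0$. Hence $\psi^*\equiv0$, and (\ref{type}) holds outside a polar set. Also $\alpha_0(1)>0$, so the non-negative analytic function $\alpha_0$ has finitely many zeroes on $[0,1]$.

By Watson's theorem and (\ref{CH}), the series converges at a given $\nu$ if and only if $F(\eps,\nu)-F(-\eps,\nu)=0$ for all $\eps$. So the set of such $\nu$ is locally the common zero set of analytic functions. It does not contain $\nu=1$, and it is therefore a finite subset of $[0,1]$.

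Finally, suppose that $2\pi$ could be replaced by some $\varrho>2\pi$ on the right-hand side of (\ref{T2}). Letting $\eps\to0$ would show that the type of $\sum\alpha_k\rho^k$ is at most $1/\varrho$. If the same replacement were possible in the error term of (\ref{T3}), then $F(\eps)-F(-\eps)=2i\Im F(\eps)=O(\eps^{-K}e^{-\varrho/\eps})$ for $\eps>0$. Formula (\ref{CH}) with $\theta=0$ would again bound the type by $1/\varrho$. Both conclusions contradict (\ref{type}). Theorem~\ref{generic} is proved.

\end{document}
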